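\documentclass{llncs}
\usepackage{amssymb}
\usepackage{mathtools,thm-restate}
\usepackage{hyperref}

\newcommand{\V}{\mathcal{V}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Sf}{\mathcal{S}_{\mathrm{fin}}}
\newcommand{\W}{\mathcal{W}}

\title{Incentive Compatible Cake Cutting with Finitely Many Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We show that a deterministic incentive-compatible method of cutting a cake can
guarantee a positive fraction of its value to at most one player. Our model is
the classical one: valuations are integrable densities and pieces are finite
unions of intervals. The result holds for any number of players, even if cake
may be discarded and money may be used, and so it rules out every constant
approximation of proportionality. For piecewise constant valuations we reach the
same conclusion under any fixed bound on the number of cuts.
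\end{abstract}

\section{Introduction}
Whenever a resource is to be shared, someone has to ask the people involved what
they want, and they are free to answer as they please. The standard abstraction
of such situations, going back to Steinhaus \cite{Ste48}, is cake cutting. The
resource is the interval $[0,1]$, each of $n$ players has his own value density
over it, and each is to receive a piece made of finitely many intervals. The
oldest goal is {\em proportionality}: every player should get at least $1/n$ of
his value for the whole cake. This can always be achieved when the valuations
are known; \cite{Pro16} surveys the subject.

When the valuations are private, we would also like the division to be
{\em incentive-compatible}, so that no player ever gains by misreporting. With
randomization there is no conflict between the two goals. One may cut the cake
into $n$ pieces that are equal according to all the reports and hand them out in
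a random order \cite{CLPP13,MT10}. Whether a {\em deterministic} mechanism can be
both fair and incentive-compatible was asked in \cite{CLPP13}, where such a
mechanism is given for piecewise uniform valuations.

A sequence of papers has answered this question negatively under further
conditions. In \cite{BM15} it is shown that, under mild technical assumptions, a
strategy-proof protocol in the Robertson--Webb query model must leave some player
empty-handed. For mechanisms that see the entire valuations, impossibility is
known if the mechanism is non-wasteful \cite{AY14,BCHTW17,ML17}, if it ignores
positions on the cake \cite{BCHTW17}, or if every piece is a single interval
\cite{BCHTW17,ML17}. The strongest unconditional result that we know of is due to
Bu, Song and Tao \cite{BST23}: for {\em two} players, no incentive-compatible
mechanism is proportional, or even proportional up to a certain constant factor
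very close to 1. Their argument relies on the players having almost no slack. It
leaves open, as they point out, the case of three or more players and the
possibility of a weaker constant approximation.

In this paper we settle both questions for general valuations, and for piecewise
constant valuations when the number of cuts is bounded. We allow the mechanism to
discard any part of the cake, and we allow it to charge or pay arbitrary sums of
money. Fairness is measured by the cake alone: the {\em guarantee} of a player is
the infimum, over all inputs, of the fraction of his total value that lies in his
piece. A proportional mechanism gives each player a guarantee of at least $1/n$,
while a dictatorship gives one player a guarantee of 1 and the others a guarantee
of 0. It turns out that no mechanism protects more players than a dictatorship
does.

\begin{restatable}{theorem}{thmFinite}\label{thm:finite}(Finitely Many Cuts)
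Let $n\ge2$. In every deterministic incentive-compatible mechanism for $n$
players with integrable value densities, in which pieces are finite unions of
intervals, at most one player has a positive guarantee. This remains true if all
densities are strictly positive and non-increasing.
\end{restatable}

Thus there is no $n\ge 2$ and no $\alpha>0$ for which an incentive-compatible
mechanism always gives each player $\alpha/n$ of his value. In particular, no such
mechanism divides the whole cake without envy. The number of cuts may depend on
the reports in any way, provided that it is finite, and nothing is assumed about
efficiency, symmetry, continuity or computation.

The proof of Theorem~\ref{thm:finite} uses step functions with infinitely many
steps, which may be unbounded near one end of the cake. If the number of cuts is
bounded then finitely many steps suffice.

\begin{restatable}{theorem}{thmBounded}\label{thm:bounded}(A Bounded Number of Cuts)
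Let $n\ge2$ and $k\ge1$. In every deterministic incentive-compatible mechanism for
$n$ players with piecewise constant value densities, in which every piece is a
union of at most $k$ intervals, at most one player has a positive guarantee. This
remains true if all densities are strictly positive and non-increasing.
\end{restatable}

The closest earlier result is that of Menon and Larson \cite{ML17}, who rule out
approximate proportionality for $k=1$, for mechanisms that use no money and
allocate all the cake that somebody values. In contrast, the randomized mechanism
above needs only $n(n-1)$ cuts, by a theorem of Alon \cite{Alo87}, and gives every
truthful player exactly $1/n$ in every outcome.

We stress that one case is not settled here: piecewise constant valuations with a
number of cuts that grows with the input. This is the setting in which the
questions of \cite{BST23} were posed. Our theorems show that a positive answer
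there would need unboundedly many cuts, and could not extend to general
valuations.

Both theorems are proved in a simple ``staircase'' model, in which two players
compete for smaller and smaller neighborhoods of the point 0. We construct a
single valuation of player I with infinitely many ``contested'' intervals: if any
one of them were offered in full to player II, then for a suitable valuation of
player II the two players would have to receive overlapping pieces. On the other
hand, a positive guarantee forces the mechanism to offer player II a piece that
reaches into infinitely many of these intervals, and finitely many cuts cannot
split them all. The difficulty is that the contested intervals carry less and less
of player I's value, so the mechanism could try to keep him away from them by tiny
penalties elsewhere. We overcome this by adapting the successive minimization
argument behind Simons' inequality \cite{Sim72}, which Simons credits to ideas of
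James and Pryce. We apply it to a limit of utility functions, and give the
argument in full.

Section~\ref{sec:models} defines the general model and the staircase model.
Section~\ref{sec:stairs} contains the main construction, and
Section~\ref{sec:contested} derives the contested intervals from it. The two
theorems are proved in Section~\ref{sec:cuts}.

\section{Models}\label{sec:models}
\subsection{The General Model}
For a non-negative integrable function $w$ on $[0,1]$ and a measurable set $X$, we
write $w(X)=\int_X w$ and $\|w\|=w([0,1])$.

\begin{definition}
A {\em valuation} is a non-negative integrable function $v$ on $[0,1]$ with
$\|v\|>0$. A {\em piece} is a union of finitely many intervals, possibly none. We
do not distinguish between sets that differ in finitely many points.
\end{definition}

\begin{definition}
A {\em mechanism} over a set $\V$ of valuations maps every profile
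$\mathbf v=(v_1,\dots,v_n)\in\V^n$ to pairwise disjoint pieces
$X_1(\mathbf v),\dots,X_n(\mathbf v)$ and to real payments
$p_1(\mathbf v),\dots,p_n(\mathbf v)$. It is {\em incentive-compatible} if for
every player $i$, every profile $\mathbf v$, and every profile $\mathbf v'$ that
differs from $\mathbf v$ only in the report of $i$,
\[
v_i(X_i(\mathbf v))-p_i(\mathbf v)\;\ge\; v_i(X_i(\mathbf v'))-p_i(\mathbf v').
\]
\end{definition}

The pieces need not cover the cake. Mechanisms without money are those in which
all payments are zero.\footnote{In that setting valuations are usually normalized
to $\|v\|=1$. This makes no difference: a mechanism for normalized valuations
extends to their positive multiples by normalizing each report, and the extension
is incentive-compatible and has the same guarantees.}

\begin{definition}
The {\em guarantee} of player $i$ is
$\inf_{\mathbf v} v_i(X_i(\mathbf v))/\|v_i\|$. His guarantee {\em against} given
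reports of the others is the same infimum, taken over $v_i$ only.
\end{definition}

\subsection{The Staircase Model}
For $j=0,1,2,\dots$, let $u_j$ be the uniform density on $[0,2^{-j}]$, so that
$\|u_j\|=1$.

\begin{definition}
A {\em staircase} is a valuation $\sum_{j\ge0}a_ju_j$ with $a_0>0$, all
$a_j\ge0$, and $\sum_j a_j<\infty$. The set of staircases is denoted by $\St$, and
the set of those with finitely many non-zero coefficients by $\Sf$.
\end{definition}

Every staircase is strictly positive and non-increasing, and the members of $\Sf$
are piecewise constant. In the {\em staircase model} there are two players, I and
II, and $\V$ is either $\St$ or $\Sf$. When I reports $v$ and II reports $g$, we
denote their pieces by $A(v,g)$ and $B(v,g)$, and their payments by $p(v,g)$ and
$q(v,g)$.

\begin{proposition}\label{prop:reduce}
Let $\V$ be $\St$ or $\Sf$, and consider an incentive-compatible mechanism for $n$
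players over a set of valuations containing $\V$. If two of the players have
guarantee at least $\gamma$, then there is an incentive-compatible mechanism in
the staircase model over $\V$ in which both players have guarantee at least
$\gamma$, and which uses only pieces used by the original mechanism.
\end{proposition}

\begin{proof}
Fix the reports of the other $n-2$ players to be $u_0$, discard their pieces, and
restrict the two remaining players to reports in $\V$. \qed
\end{proof}

From here until Section~\ref{sec:cuts} we fix an incentive-compatible mechanism in
the staircase model, and a number $0<\gamma\le1$.

\subsection{Utility Functions}
As usual in mechanism design (see \cite{Roc87}), we describe what a player is
offered by a convex function. Denote by $\W$ the set of finite non-negative
combinations of the $u_j$, including $0$.

\begin{definition}
For a report $g$ of player II and a non-negative integrable function $w$, let
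\[
U_g(w)=\sup_{v\in\V}\big\{w(A(v,g))-p(v,g)\big\}-\sup_{v\in\V}\big\{-p(v,g)\big\}.
\]
\end{definition}

\begin{restatable}{lemma}{lemUtility}\label{lem:utility}
The function $U_g$ is finite and convex, and $U_g(0)=0$. For all non-negative
integrable $w,z$:
\begin{enumerate}
\item $U_g(w)\le U_g(w+z)\le U_g(w)+\|z\|$.
\item If $v\in\V$ and $A=A(v,g)$, then $U_g(w)\ge U_g(v)+w(A)-v(A)$.
\item If player I has guarantee at least $\gamma$ against $g$, and $w\in\W$, then
$U_g(w)\ge\gamma\|w\|$.
\end{enumerate}
\end{restatable}

The routine proof is given in the appendix.

\section{The Staircase Model}\label{sec:stairs}
\subsection{Steep Additions}
Let $H_m$ be the set of convex combinations of finitely many $u_j$ with $j\ge m$.
Every $y\in H_m$ has $\|y\|=1$ and vanishes outside $[0,2^{-m}]$. In this
subsection $U$ is an arbitrary real convex function on $\W$.

\begin{definition}
Let $b\in\W$ and $\lambda>0$. The triple $(b,\lambda,m)$ is {\em $\beta$-steep} if
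\[
U(b+\lambda y)\ge U(b)+\beta\lambda\qquad\text{for every }y\in H_m .
\]
\end{definition}

A triple that is $\beta$-steep remains so when $m$ is increased. A positive
guarantee will give us steepness when $\lambda$ is large compared with $\|b\|$,
but we need it for very small $\lambda$. The next lemma obtains it by making the
{\em least} useful addition to $b$.

\begin{lemma}\label{lem:step}
Suppose that $(b,\lambda,m)$ is $\beta$-steep. For every $\lambda'>0$ and every
$\beta'<\beta$ there is $y\in H_m$ such that $(b+\lambda y,\lambda',m)$ is
$\beta'$-steep.
\end{lemma}

\begin{proof}
Let $\mu=\inf_{x\in H_m}U(b+\lambda x)$, which is finite by steepness. Choose
$y\in H_m$ with
\[
U(b+\lambda y)\le\mu+(\beta-\beta')\lambda'.
\]
Given $z\in H_m$, put $x=(\lambda y+\lambda'z)/(\lambda+\lambda')$, which also
lies in $H_m$. The function $\tau\mapsto U(b+\tau x)$ is convex, so its average
slope on $[\lambda,\lambda+\lambda']$ is at least its average slope on
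$[0,\lambda]$. The latter is at least $\beta$. Therefore
\begin{align*}
U(b+\lambda y+\lambda'z)=U(b+(\lambda+\lambda')x)
&\ge U(b+\lambda x)+\beta\lambda'\\
&\ge \mu+\beta\lambda'\;\ge\; U(b+\lambda y)+\beta'\lambda' .
\end{align*}
\qed
\end{proof}

\subsection{Serving a Player at Many Scales}
We now construct one valuation of player I that is served at infinitely many
scales, each time against a later member of a given sequence of reports of player
II. Below, an {\em admissible} value of $r$ is a positive integer or, when
$\V=\St$, also $r=\infty$.

\begin{theorem}\label{thm:scales}(Service at Many Scales)
Let $h_1,h_2,\ldots\in\V$ be reports against each of which player I has guarantee
at least $\gamma$, and let $N$ be an integer function with $N(t)>t$ for all $t$.
There are integers
\[
1=m_1\le t_1<m_2\le t_2<\cdots,\qquad m_{s+1}=N(t_s),
\]
and for every $s$ a convex combination $y_s$ of $u_{m_s},\dots,u_{t_s}$, with the
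following property. For every admissible $r$, the valuation
\[
v_r=\frac{\gamma}{4}\,u_0+\sum_{s=1}^{r}\Big(\frac{\gamma}{5}\Big)^{s-1}y_s
\]
belongs to $\V$, has $\|v_r\|\le2$, and satisfies
\[
y_s\big(A(v_r,h_{t_s})\big)\ge\frac{\gamma}{4}\qquad\text{for every integer }1\le s\le r .
\]
\end{theorem}

We prove the theorem in three steps: we pass to a limit of the utility functions,
build the valuation for the limit, and then return to the mechanism.

\begin{restatable}{lemma}{lemLimit}\label{lem:limit}
There are an infinite set $T$ of indices and a convex function $U$ on $\W$ such
that, for every $w\in\W$, we have $U_{h_t}(w)\to U(w)$ as $t\to\infty$ in $T$, and
$\gamma\|w\|\le U(w)\le\|w\|$.
\end{restatable}

This is a diagonal argument, and it appears in the appendix. Steepness will now
refer to this function $U$. Put
\[
\lambda_s=\Big(\frac{\gamma}{5}\Big)^{s-1},\qquad
\beta_s=\frac{\gamma}{2}+\frac{\gamma}{2^{s+1}},\qquad
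b_0=\frac{\gamma}{4}\,u_0 .
\]

\begin{lemma}\label{lem:build}
One can choose $m_s,t_s,y_s$ of the form described in Theorem~\ref{thm:scales} so
that the functions $b_s=b_{s-1}+\lambda_sy_s$ satisfy, for all $s\ge1$,
\begin{equation}\label{eq:gain}
U_{h_{t_s}}(b_s)-U_{h_{t_s}}(b_{s-1})\ge\frac{\gamma}{2}\lambda_s .
\end{equation}
\end{lemma}

\begin{proof}
We proceed by induction, keeping the triple $(b_{s-1},\lambda_s,m_s)$
$\beta_s$-steep. This holds for $s=1$ and $m_1=1$, since for $y\in H_1$ we have
$U(b_0+y)\ge\gamma$ and $U(b_0)\le\gamma/4$, while $\lambda_1=1$ and
$\beta_1=3\gamma/4$.

Assume that it holds for $s$. By Lemma~\ref{lem:step} there is $y_s\in H_{m_s}$
such that $(b_s,\lambda_{s+1},m_s)$ is $\beta_{s+1}$-steep. The induction
hypothesis also gives
\[
U(b_s)-U(b_{s-1})\ge\beta_s\lambda_s>\frac{\gamma}{2}\lambda_s .
\]
As this inequality is strict, it holds with $U_{h_t}$ in place of $U$ for all
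large $t\in T$. Let $t_s$ be such an index that is at least as large as every $j$
for which $u_j$ appears in $y_s$, and let $m_{s+1}=N(t_s)$. Then \eqref{eq:gain}
holds. Since $m_{s+1}>m_s$, the triple $(b_s,\lambda_{s+1},m_{s+1})$ is
$\beta_{s+1}$-steep. \qed
\end{proof}

For admissible $r$, the function $v_r$ is a staircase in $\V$, and
$\|v_r\|\le\frac14+\frac54<2$. It remains to see that the later additions do not
destroy the gain in \eqref{eq:gain}.

\begin{lemma}
If $r$ is admissible, $s\le r$, and $A=A(v_r,h_{t_s})$, then $y_s(A)\ge\gamma/4$.
\end{lemma}

\begin{proof}
Write $v_r=b_s+z$. Then $z$ is non-negative and
\[
\|z\|\le\sum_{i>s}\lambda_i=\frac{\gamma}{5-\gamma}\lambda_s\le\frac{\gamma}{4}\lambda_s .
\]
Let $h=h_{t_s}$. Apply part 2 of Lemma~\ref{lem:utility} with $v=v_r$ and
$w=v_r-\lambda_sy_s=b_{s-1}+z$, then part 1, and then \eqref{eq:gain}:
\begin{align*}
\lambda_s\,y_s(A)&\ge U_h(b_s+z)-U_h(b_{s-1}+z)\\
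&\ge U_h(b_s)-U_h(b_{s-1})-\|z\|\;\ge\;\frac{\gamma}{4}\lambda_s .
\end{align*}
\qed
\end{proof}

This establishes Theorem~\ref{thm:scales}.

\begin{remark}
The two players have symmetric roles in the model, so Theorem~\ref{thm:scales}
also holds with I and II exchanged. The reports $h_t$ need not be distinct.
\end{remark}

\section{Contested Intervals}\label{sec:contested}
Assume in this section that player I has guarantee at least $\gamma$. We apply
Theorem~\ref{thm:scales} to valuations of player II that care much more about each
scale than about all the coarser ones together. Let
\[
K=\frac{24}{\gamma},\qquad g_t=\sum_{j=0}^{t}K^ju_j\in\Sf ,
\]
and let $N(t)>t$ be large enough that
\begin{equation}\label{eq:tail}
g_t\big([0,2^{-N(t)}]\big)\le1 .
\end{equation}
Fix $m_s$, $t_s$, $y_s$ and $v_r$ as given by Theorem~\ref{thm:scales} for
$h_t=g_t$ and this $N$.

\begin{definition}
The $s$-th {\em contested interval} is $J_s=(2^{-m_{s+1}},\,2^{-m_s})$.
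\end{definition}

These intervals are pairwise disjoint and converge to the point $0$.

\begin{theorem}\label{thm:contested}(Contested Intervals)
Let $r$ be admissible and $s\le r$. If $g^*\in\V$ and $\|g^*\|\le2$, then the piece
$B(v_r,g^*)$ does not contain $J_s$.
\end{theorem}

\begin{proof}
Suppose that $B^*=B(v_r,g^*)$ contains $J_s$, and let $q^*=q(v_r,g^*)$. Put
$g=g_{t_s}$ and $m=m_s$. Let $A$ and $B$ be the pieces at the profile $(v_r,g)$,
and let $q$ be the payment of player II there. We bound $g(A)$ from both sides.

A player II with valuation $g^*$ does not gain by reporting $g$. Hence
\[
q^*-q\le g^*(B^*)-g^*(B)\le2 .
\]
A player II with valuation $g$ does not gain by reporting $g^*$. Hence
\[
g(B)\ge g(B^*)-(q^*-q)\ge g(J_s)-2 .
\]
To the left of $J_s$, the value of $g$ is at most $1$, by \eqref{eq:tail}. To the
right of $J_s$, all the $u_j$ with $j\ge m$ vanish, so the value of $g$ is at most
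$\sum_{j<m}K^j\le2K^{m-1}$. Since $A$ and $B$ are disjoint and $m\ge1$,
\[
g(A)\le\|g\|-g(B)\le1+2K^{m-1}+2\le5K^{m-1}.
\]

On the other hand, $y_s$ is a convex combination of $u_m,\dots,u_{t_s}$, and each
of these has coefficient at least $K^m$ in $g$. Thus $g\ge K^my_s$ pointwise, and
Theorem~\ref{thm:scales} gives
\[
g(A)\ge K^my_s(A)\ge K^m\cdot\frac{\gamma}{4}=6K^{m-1}.
\]
The two bounds contradict each other. \qed
\end{proof}

\section{The Number of Cuts}\label{sec:cuts}
So far the shape of the pieces has played no role. We now show that player II
cannot have a positive guarantee unless his piece splits many contested intervals.

\subsection{Finitely Many Cuts}
\thmFinite*

\begin{proof}
Suppose that two players have positive guarantees. By
Proposition~\ref{prop:reduce} we may work in the staircase model with $\V=\St$,
and assume that both guarantees are at least $\gamma>0$. Let $v=v_\infty$ and
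$J_1,J_2,\dots$ be as in Section~\ref{sec:contested}.

Apply Theorem~\ref{thm:scales} a second time, now to player II, with the constant
sequence $v,v,\dots$ of reports of player I, with $N(t)=t+1$, and with $r=\infty$.
We obtain a staircase $g^*$ with $\|g^*\|\le2$, integers $m'_s\to\infty$, and
densities $y'_s$ that vanish outside $[0,2^{-m'_s}]$. Because the sequence of
reports is constant, the single piece $B^*=B(v,g^*)$ satisfies
$y'_s(B^*)\ge\gamma/4$ for every $s$.

It follows that $B^*$ meets every interval $[0,\varepsilon]$ in a set of positive
length. Since $B^*$ is a finite union of intervals, it contains $(0,\varepsilon)$
for some $\varepsilon>0$. It therefore contains $J_s$ for all large $s$, contrary
to Theorem~\ref{thm:contested}. \qed
\end{proof}

\begin{remark}
The proof uses the guarantee of player II only against the one report $v_\infty$,
and the second application of Theorem~\ref{thm:scales} works with any positive
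constant in place of $\gamma$. So if player I has a positive guarantee, then he
has a single valuation against which the guarantee of player II is zero.
\end{remark}

\subsection{A Bounded Number of Cuts}
\thmBounded*

\begin{proof}
Suppose again that two players have guarantee at least $\gamma>0$, and pass to the
staircase model, this time with $\V=\Sf$. Take an integer $r\ge4k/\gamma$, and let
$v_r$ and $J_1,\dots,J_r$ be as in Section~\ref{sec:contested}. Consider the report
\[
g^*=\frac{\gamma}{4}\,u_0+\frac1r\sum_{s=1}^{r}u_{m_s}\in\Sf ,
\]
for which $1\le\|g^*\|\le2$, and let $B^*=B(v_r,g^*)$. The guarantee of player II
gives $g^*(B^*)\ge\gamma$, and so
\begin{equation}\label{eq:avg}
\frac1r\sum_{s=1}^{r}u_{m_s}(B^*)\ge\frac{3\gamma}{4}.
\end{equation}

The intervals that make up $B^*$ have at most $2k$ endpoints, so at most $2k$ of
the contested intervals contain an endpoint. Any other $J_s$ with $s\le r$ is
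either contained in $B^*$ or disjoint from it, and by Theorem~\ref{thm:contested}
it is disjoint from it. For such $s$, since $K^{m_s}u_{m_s}\le g_{t_s}$ pointwise,
\eqref{eq:tail} gives
\[
u_{m_s}(B^*)\le u_{m_s}\big([0,2^{-m_{s+1}}]\big)\le K^{-m_s}\le\frac{\gamma}{24}.
\]
The left side of \eqref{eq:avg} is therefore at most
$\frac{2k}{r}+\frac{\gamma}{24}\le\frac{\gamma}{2}+\frac{\gamma}{24}<\frac{3\gamma}{4}$,
a contradiction. \qed
\end{proof}

\begin{remark}
The discontinuities of the staircases are not important. Our proofs use only that
$\|u_j\|=1$ and that $u_j$ is non-negative and vanishes outside $[0,2^{-j}]$.
Taking $u_0=1$ and smooth non-increasing $u_j$ for $j\ge1$, we get
Theorem~\ref{thm:bounded} for smooth positive densities, and
Theorem~\ref{thm:finite} for positive densities that are smooth on $(0,1]$.
\end{remark}

\subsection{Tightness}
A dictatorship shows that one player can have a positive guarantee, and the
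randomized mechanism of \cite{CLPP13,MT10} shows that determinism is needed.

For non-increasing valuations, the restrictions on the cuts are needed as well. In
\cite{BST23} an incentive-compatible and proportional mechanism is given for any
number of players with monotone piecewise constant valuations. For two players in
the staircase model, a simple rule suffices: give player I the right half of every
maximal interval on which his report is constant, and give player II the rest.
Since the valuations are non-increasing, player I gets exactly half of his value
by telling the truth and at most half by lying. Player II gets at least half of his
value, and his report is ignored. This rule makes finitely but unboundedly many
cuts on $\Sf$, and countably many on $\St$. Theorems~\ref{thm:bounded}
and~\ref{thm:finite} show that neither can be avoided, for any positive guarantee
in place of one half.

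\appendix
\section{Utility Functions}
\lemUtility*

\begin{proof}
Let $P(w)=\sup_{v\in\V}\{w(A(v,g))-p(v,g)\}$, so that $U_g(w)=P(w)-P(0)$. By
incentive-compatibility, when $w\in\V$ the supremum is attained at $v=w$. In
particular $P(u_0)$ is finite. For every $w$ and every set $A$ we have
$w(A)\le\|w\|+u_0(A)$, and so $P(w)\le\|w\|+P(u_0)$ is finite too. As a supremum of
affine functions, $P$ is convex.

Part 1 follows from $0\le z(A)\le\|z\|$ for every $A$. For part 2, we have
$P(v)=v(A)-p(v,g)$ and $P(w)\ge w(A)-p(v,g)$, and we subtract one from the other.

For part 3, let $w\in\W$ and $0<\varepsilon<1$, and put $v=w+\varepsilon u_0$. Both
$v$ and $\varepsilon v$ lie in $\Sf\subseteq\V$. Let $A=A(\varepsilon v,g)$. The
guarantee at the report $\varepsilon v$ gives $v(A)\ge\gamma\|v\|$. By parts 1
and 2,
\[
U_g(w)+\varepsilon\ge U_g(v)\ge U_g(\varepsilon v)+(1-\varepsilon)\,v(A)
\ge(1-\varepsilon)\gamma\|w\| .
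\]
Now let $\varepsilon\to0$. \qed
\end{proof}

\section{The Limit of the Utility Functions}
\lemLimit*

\begin{proof}
By Lemma~\ref{lem:utility}, $\gamma\|w\|\le U_{h_t}(w)\le\|w\|$ for all $t$ and all
$w\in\W$. The members of $\W$ with rational coefficients form a countable set, so a
diagonal argument gives an infinite set $T$ along which $U_{h_t}(w)$ converges for
each of them.

Given any $w\in\W$ and $\varepsilon>0$, round its coefficients down to obtain a
member $w'$ with rational coefficients and $\|w-w'\|\le\varepsilon$. By part 1 of
Lemma~\ref{lem:utility}, $|U_{h_t}(w)-U_{h_t}(w')|\le\varepsilon$ for every $t$.
Hence $U_{h_t}(w)$ is a Cauchy sequence along $T$, and we let $U(w)$ be its limit.
Convexity and the two bounds are preserved under pointwise limits. \qed
\end{proof}

\end{document}
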